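\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Heavy-tailed last-passage percolation\\ by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hambly and Martin that
last-passage times in two dimensions, for weights with a regularly
varying tail of index $\alpha<2$, converge after rescaling to the passage
time of a continuous model. All the lattice models are read off from the
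Poisson process which defines the limit. One union bound then shows that,
almost surely, the $k$th largest rescaled weight on every path in every
lattice is at most $Ck^{-p}$, where $p>1$ and $C$ is random. The theorem
follows by dominated convergence. We also deduce the convergence of
optimal paths, and give the changes needed in higher dimensions.
\end{abstract}

\section{Introduction}

The behaviour of directed last-passage percolation in an $n\times n$
square depends strongly on the tail of the weight distribution. For
exponential or geometric weights the passage time grows linearly and has
Tracy--Widom fluctuations \cite{Joh}. Linear growth persists under a
condition a little stronger than finite variance \cite{Mar}, and the
borderline has recently been worked out \cite{GGN,BSV}. For a regularly
varying tail of index $\alpha<2$, Hambly and Martin \cite{HM} showed that
the passage time is of the order of the largest weight in the square, and
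that its scaling limit is the value of a ``continuous last-passage
percolation'' problem. Their approach has since been carried over to
directed polymers \cite{AL}, to long-range percolation \cite{FMS} and to
paths with an entropy cost \cite{BT}.

The difficulty in the theorem is to show that small weights contribute
little, uniformly in $n$. In \cite{HM} this is done twice, using summation
by parts and moments of order statistics. The continuous model is handled
with results on longest increasing subsequences. The discrete model needs
five further lemmas and a lattice-animal bound from \cite{Mar}. The two
estimates are then joined by a sequence of Skorohod couplings. Auffinger
and Louidor \cite{AL} quote both estimates. Berger and Torri \cite{BT},
whose work is the closest to ours, prove a generalisation of the discrete
one. They start from a first-moment bound on the number of points that a
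path can collect, proved in a continuous and a discrete version, and they
too go through the order statistics of the weights.

In this paper we need only one probabilistic estimate, and it does not
involve the weight distribution. Let points fall in the unit square at the
times of a Poisson process, and let the weight of a lattice cell be a
decreasing function of the time at which it is first hit. We show that no
path, in any of the lattices, meets $k$ cells which have been hit by time
$ck^2$. A single union bound covers all the lattices, because $k$ points
taken from a lattice path become an increasing sequence after a
translation which depends on $k$ but not on the mesh. It follows that the
$k$th largest rescaled weight on a path is at most about $k^{-2/\alpha}$,
which is summable precisely when $\alpha<2$. The rest of the argument is
deterministic. It uses no moments of the weights and no weak convergence
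theory, and the finiteness of the limit needs no separate proof. The only
non-trivial result that we quote is the colouring theorem for Poisson
processes.

Several ingredients are borrowed. The truncation to finitely many heavy
points is from \cite{HM}. The union bound is a variant of the classical
first-moment bound for increasing subsequences \cite{Ham}, which is also
the starting point of \cite{BT}. Writing heavy-tailed variables as
functions of Poisson arrival times, so as to take limits term by term, is
the method of LePage, Woodroofe and Zinn \cite{LWZ} for sums, and cutting
a Poisson process into cells is a common way to compare it with a lattice
model. What we add is the observation that, in such a coupling, one
summable sequence dominates the weights on all paths for all $n$.

Section \ref{main} defines the models and the coupling, and Section
\ref{Tsection} contains the whole proof of the theorem. Sections
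\ref{pathsection} and \ref{dsection} are supplements on optimal paths and
on higher dimensions. Results of \cite{HM} are numbered as in the arXiv
version.

\section{Main results}\label{main}

\subsection{The discrete problem}

As in \cite{HM}, let $F$ be a continuous distribution function with
$F(0)=0$, and suppose that for some $\alpha\in(0,2)$ and every $x>0$,
\begin{equation}\label{RV}
\lim_{s\to\infty}\frac{1-F(xs)}{1-F(s)}=x^{-\alpha}.
\end{equation}
Write $F^{-1}(u)=\inf\{x:F(x)\geq u\}$, and $a_N=F^{-1}(1-1/N)$ for real
$N>1$. Write also $[m]=\{1,\dots,m\}$.

For $n\geq2$, let $\Pi_n$ consist of the paths from $(1,1)$ to $(n,n)$
with steps $(1,0)$ and $(0,1)$. Each of them has $2n-1$ sites. Given
independent weights $X^{(n)}(v)$, $v\in[n]^2$, with distribution $F$, put
\[
T^{(n)}=\max_{\pi\in\Pi_n}\sum_{v\in\pi}X^{(n)}(v),
\qquad
\tT^{(n)}=T^{(n)}/a_{n^2}.
\]

\subsection{The continuous problem}

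Let $\Gamma_1<\Gamma_2<\dots$ be the points of a Poisson process of rate
$1$ on $(0,\infty)$. Independently, let $Y_1,Y_2,\dots$ be i.i.d.\ uniform
points of $[0,1]^2$. We say that point $i$ \emph{arrives} at $Y_i$ at time
$\Gamma_i$, and we give it the weight $M_i=\Gamma_i^{-1/\alpha}$. After
discarding a null set, $\Gamma_i\to\infty$, the $Y_i$ form a dense subset
of $(0,1)^2$, and no two of them share a coordinate.

Order the plane coordinatewise. Let $\cC$ be the collection of sets
$A\subseteq\NN$ for which the points $Y_i$, $i\in A$, are pairwise
comparable, and put
\[
T=\sup_{A\in\cC}\sum_{i\in A}M_i .
\]

\begin{theorem}[Hambly and Martin {\cite[Theorem 2.1]{HM}}]\label{Ttheorem}
$\PP(T<\infty)=1$, and $\tT^{(n)}$ converges in distribution to $T$.
\end{theorem}

\subsection{The coupling}\label{coupling}

The theorem concerns only the law of each $T^{(n)}$, so we are free to
build the lattice weights from $(\Gamma_i,Y_i)$. Assign point $i$ to the
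site $\lceil nY_i\rceil\in[n]^2$, rounding up in each coordinate, and let
\[
\tau_n(v)=\min\{\Gamma_i:\lceil nY_i\rceil=v\}
\]
be the first arrival time at $v$. The colouring theorem
\cite[Section 5.1]{Kin} says that if the points of a Poisson process of
rate $1$ are sorted independently into $r$ equally likely classes, then
the classes are independent Poisson processes of rate $1/r$. So for each
$n$, the variables $\tau_n(v)/n^2$ are i.i.d.\ exponential with mean $1$.
The negative exponential of such a variable is uniform on $(0,1)$, and
therefore
\[
X^{(n)}(v)=q\big(\tau_n(v)/n^2\big),
\qquad\text{where } q(u)=F^{-1}(e^{-u}),
\]
defines i.i.d.\ weights with distribution $F$. We use these weights from
now on, and prove that
\begin{equation}\label{as}
\tT^{(n)}\to T<\infty\quad\text{almost surely.}
\end{equation}
This implies Theorem \ref{Ttheorem}.

Define the positive, non-increasing function $w_n(t)=q(t/n^2)/a_{n^2}$.
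Let $\cC^{(n)}$ be the collection of sets $A\subset\NN$ for which the
sites $\lceil nY_i\rceil$, $i\in A$, are distinct and pairwise comparable;
equivalently, they are distinct and lie on one path of $\Pi_n$. Members of
$\cC^{(n)}$ have fewer than $2n$ elements, and their subsets are again in
$\cC^{(n)}$. The first point to arrive at a site has the largest value of
$w_n(\Gamma_i)$ there, and this value is the rescaled weight of the site.
Hence
\begin{equation}\label{rep}
\tT^{(n)}=\max_{A\in\cC^{(n)}}\sum_{i\in A}w_n(\Gamma_i).
\end{equation}

\section{Convergence of the passage time}\label{Tsection}

We derive (\ref{as}) from two statements. The first is about the points
alone, and the second about $F$ alone.

\begin{proposition}\label{lateprop}
For $c>0$, let $\cG_c$ be the event that
\[
\max_{i\in A}\Gamma_i>c|A|^2
\quad\text{for all $n$ and all non-empty }A\in\cC^{(n)}.
\]
Then $\PP(\cG_c\text{ fails})\leq\sum_{k\geq1}(9e^2c)^k$, which tends to
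$0$ as $c\downarrow0$.
\end{proposition}

\begin{lemma}\label{wlemma}
Fix $p$ with $1<p<2/\alpha$.
\begin{itemize}
\item[(i)] For each $t>0$, $w_n(t)\to t^{-1/\alpha}$ as $n\to\infty$.
\item[(ii)] For each sufficiently small $c>0$ there is $C<\infty$ such
that $w_n(ck^2)\leq Ck^{-p}$ for all $n\geq2$ and $1\leq k\leq2n$.
\end{itemize}
\end{lemma}

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{Ttheorem}]
The events $\cG_c$ increase as $c$ decreases. So by Proposition
\ref{lateprop}, almost every outcome lies in $\cG_c$ for some $c$ small
enough for Lemma \ref{wlemma}(ii). Fix such an outcome, with its $c$ and
$C$, and fix $m\in\NN$.

Consider first the points after the $m$th. Let $A\in\cC^{(n)}$, and list
$A\setminus[m]$ as $i_1<i_2<\cdots$. Since
$\{i_1,\dots,i_k\}\in\cC^{(n)}$, we have $k\leq2n$ and
$\Gamma_{i_k}>ck^2$. Also $\Gamma_{i_k}>\Gamma_m$. As $w_n$ is
non-increasing,
\begin{equation}\label{dom}
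\sum_{i\in A,\,i>m}w_n(\Gamma_i)\leq R^{(n)}_m:=
\sum_{k=1}^\infty\min\big\{w_n(\Gamma_m),\,Ck^{-p}\big\}.
\end{equation}
Now $w_n(\Gamma_m)\to M_m$ as $n\to\infty$, and $M_m\to0$ as
$m\to\infty$. Since $\sum k^{-p}<\infty$, dominated convergence gives
\begin{equation}\label{R}
\lim_{n\to\infty}R^{(n)}_m=R_m:=\sum_{k=1}^\infty\min\{M_m,\,Ck^{-p}\}<\infty,
\qquad \lim_{m\to\infty}R_m=0 .
\end{equation}

Next consider the first $m$ points. Once $1/n$ is smaller than all the
horizontal and vertical distances between $Y_1,\dots,Y_m$, rounding
preserves their strict order in each coordinate. Then $\cC^{(n)}$ and
$\cC$ contain the same subsets of $[m]$, and so by Lemma \ref{wlemma}(i),
\[
\max_{A\in\cC^{(n)},\,A\subseteq[m]}\ \sum_{i\in A}w_n(\Gamma_i)
\ \longrightarrow\
T_m:=\max_{A\in\cC,\,A\subseteq[m]}\ \sum_{i\in A}M_i .
\]
Combining this with (\ref{rep}), (\ref{dom}) and (\ref{R}),
\[
T_m\leq\liminf_{n\to\infty}\tT^{(n)}
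\leq\limsup_{n\to\infty}\tT^{(n)}\leq T_m+R_m .
\]
The case $m=1$ shows that the $\limsup$ is finite. As $m\to\infty$ we have
$T_m\uparrow T$, because the weights are positive, and $R_m\to0$. This
proves (\ref{as}).
\end{proof}

We now prove the two statements.

\subsection{Arrival times along a path}

\begin{proof}[\bfseries\upshape Proof of Proposition \ref{lateprop}]
For $k\geq1$, put $h=(2/k,2/k)$ and
\[
D_k=\big\{(y_1,\dots,y_k)\in([0,1]^2)^k:\
y_j\leq y_{j+1}+h\text{ for }1\leq j<k\big\}.
\]
The translation $y_j\mapsto y_j+jh$ takes $D_k$ into the set of
non-decreasing sequences of $k$ points of $[0,3]^2$. Hence
$\vol(D_k)\leq(3^k/k!)^2$.

Suppose that $A\in\cC^{(n)}$ has $k$ elements, and list its points in the
order in which the path visits their sites. From one point to the next,
the site does not decrease, so each coordinate of the point falls by less
than $1/n$. But $k\leq2n$, so $1/n\leq2/k$. Thus the list belongs to
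$D_k$, whatever the value of $n$.

It follows that if $\cG_c$ fails, then for some $k$ there are $k$ distinct
points which arrive by time $ck^2$ and which, in some order, form an
element of $D_k$. The number $K$ of arrivals by that time is Poisson with
mean $ck^2$, and is independent of $(Y_i)$. So the expected number of such
ordered $k$-tuples is
\[
\EE\big[K(K-1)\cdots(K-k+1)\big]\vol(D_k)
\leq(ck^2)^k\frac{9^k}{(k!)^2}\leq(9e^2c)^k,
\]
using $k!\geq(k/e)^k$. Summing over $k$ gives the result.
\end{proof}

\subsection{Convergence and domination of the weights}

Lemma \ref{wlemma} is a standard fact about regular variation, part (ii)
being a case of Potter's bounds \cite[Theorem 1.5.6]{BGT}. We prove it
directly from (\ref{RV}).

\begin{proof}[\bfseries\upshape Proof of Lemma \ref{wlemma}]
(i) For $x,t>0$ and real $N>1$, the inequality $q(t/N)\leq xa_N$ is
equivalent to
\[
N\big(1-F(xa_N)\big)\leq N\big(1-e^{-t/N}\big).
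\]
Let $N\to\infty$. The right side tends to $t$. Since $1-F(a_N)=1/N$ and
$a_N\to\infty$, the left side tends to $x^{-\alpha}$ by (\ref{RV}). So the
inequality eventually holds if $x>t^{-1/\alpha}$, and eventually fails if
$x<t^{-1/\alpha}$. That is, $q(t/N)/a_N\to t^{-1/\alpha}$, and $N=n^2$
gives (i).

(ii) Taking $N=1/u$ and $t=4,1$ in this limit, we get
$q(4u)/q(u)\to2^{-2/\alpha}<2^{-p}$ as $u\downarrow0$. So if $c$ is small
enough, then $q(4u)\leq2^{-p}q(u)$ for all $u\leq4c$. Given $k\leq2n$,
choose the integer $j$ with $2^j\leq k<2^{j+1}$. Since $4^jc/n^2\leq4c$,
we can apply this bound $j$ times to obtain
\[
w_n(ck^2)\leq w_n(4^jc)\leq2^{-jp}w_n(c)\leq(2/k)^p\,w_n(c).
\]
Take $C=2^p\sup_{n\geq2}w_n(c)$, which is finite by (i).
\end{proof}

The proof of Theorem \ref{Ttheorem} is now complete.

\medskip

\noindent\textit{Remark:}
The same event controls the tail of $T$. Every finite member of $\cC$ lies
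in $\cC^{(n)}$ for large $n$, so on $\cG_c$ we have
$T\leq\sum_k(ck^2)^{-1/\alpha}$. Proposition \ref{lateprop} therefore
gives $\PP(T>x)=O(x^{-\alpha})$. In particular $\EE T^\beta<\infty$ for
$0<\beta<\alpha$, as in \cite[Proposition 7.2]{HM}.

\section{Convergence of optimal paths}\label{pathsection}

In our coupling the optimal paths also converge almost surely. The two
uniqueness arguments below are adapted from \cite[Section 4]{HM}, and the
use of Lipschitz curves follows \cite{AL}.

For $y\in[0,1]^2$, let $|y|$ be the sum of its coordinates. Let $\cL$ be
the set of non-decreasing maps $\gamma:[0,2]\to[0,1]^2$ with
$|\gamma(s)|=s$ for all $s$. Their coordinates are $1$-Lipschitz, so $\cL$
is compact in the uniform norm. For $\gamma\in\cL$, the set
$A(\gamma)=\{i:Y_i\text{ lies on }\gamma\}$ belongs to $\cC$. Call
$A\in\cC$ \emph{optimal} if $\sum_{i\in A}M_i=T$, and call $\gamma$
optimal if $A(\gamma)$ is. Let $\pi_n$ be a path attaining $T^{(n)}$, and
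let $\gamma_n\in\cL$ be the polygonal line through the origin and the
points $v/n$, $v\in\pi_n$.

\begin{theorem}\label{paththeorem}
Almost surely there is exactly one optimal $\gamma^*\in\cL$, and
$\gamma_n\to\gamma^*$ uniformly.
\end{theorem}

The image of $\gamma^*$ is the set called $P^*$ in \cite{HM}. Uniform
convergence implies convergence of the images in the Hausdorff metric, so
we recover \cite[Theorem 4.4]{HM}.

\begin{proof}
By compactness it is enough to show that every limit point of $(\gamma_n)$
is optimal, and that at most one curve is optimal.

Let $\gamma_n\to\gamma$ along a subsequence, and let $A_n\in\cC^{(n)}$
consist of the first points to arrive at the sites of $\pi_n$. If
$i\in A_n$ then $Y_i$ is within $2/n$ of $\gamma_n$. So for each $m$ we
have $A_n\cap[m]\subseteq A(\gamma)$ far enough along the subsequence. Now
(\ref{as}), (\ref{dom}) and (\ref{R}) give
$T\leq\sum_{i\in A(\gamma)}M_i+R_m$. Letting $m\to\infty$, we see that
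$\gamma$ is optimal.

Next, if one optimal set contains $i$ and another does not, then
\[
M_i+\sup_{A\in\cC,\,i\in A}\ \sum_{j\in A\setminus\{i\}}M_j
=\sup_{A\in\cC,\,i\notin A}\ \sum_{j\in A}M_j .
\]
Both suprema are finite, and are determined by $(Y_j)$ and
$(\Gamma_j)_{j\neq i}$. Given these variables, $\Gamma_i$ is uniform on
$(\Gamma_{i-1},\Gamma_{i+1})$, where $\Gamma_0=0$. The equality thus has
probability $0$ for each $i$, and almost surely there is only one optimal
set $A^*$.

Finally, suppose that $\gamma\neq\gamma'$ are both optimal, so that
$A(\gamma)=A(\gamma')=A^*$. Let $(r,s)$ be a maximal interval on which
they differ; they agree at $r$ and at $s$. The rectangle with corners
$\gamma(r)$ and $\gamma(s)$ has non-empty interior, since otherwise both
curves would follow the same segment. This interior contains some $Y_j$.
For $i\in A^*$ we have $Y_i=\gamma(|Y_i|)=\gamma'(|Y_i|)$, so
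$|Y_i|\notin(r,s)$, and hence $Y_i\leq\gamma(r)$ or $Y_i\geq\gamma(s)$.
Then $j\notin A^*$, and $A^*\cup\{j\}$ is a member of $\cC$ with weight
$T+M_j>T$, a contradiction.
\end{proof}

\section{Higher dimensions}\label{dsection}

Theorem \ref{Ttheorem} holds for directed paths in $[n]^d$ whenever
$0<\alpha<d$, with normalisation $a_{n^d}$ and with the $Y_i$ uniform in
$[0,1]^d$; see \cite[Section 8]{HM}. Our proof covers this case with the
following changes. In the coupling, $n^2$ becomes $n^d$, and a path now
has fewer than $dn$ sites.

In Proposition \ref{lateprop}, replace $c|A|^2$ by $c|A|^d$ and take
$h=(d/k,\dots,d/k)$. The translated points lie in $[0,d+1]^d$, so the
expected number of $k$-tuples is at most
\[
(ck^d)^k\left(\frac{(d+1)^k}{k!}\right)^{d}\leq\big((d+1)^de^dc\big)^k .
\]
In Lemma \ref{wlemma}, take $1<p<d/\alpha$. For small $c$ we have
$q(2^du)\leq2^{-p}q(u)$ whenever $u\leq d^dc$, and iteration gives
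$w_n(ck^d)\leq Ck^{-p}$ for $k\leq dn$. These two bounds yield
(\ref{dom}), and the rest of the proof of (\ref{as}) is unchanged.

\end{document}
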